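\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
\Large\textsc{\textbf{Solvability in special functions of the problem of motion of a heavy rigid body and a gyrostat with a fixed point in the Hess case}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.7cm

\begin{abstract}
The case of motion of a heavy rigid body found by W.~Hess~\cite{Hess} in 1890, and extended to a gyrostat by L.~N.~Sretensky~\cite{Sretensky} in 1963, leads to a second order linear differential equation. B.~S.~Bardin and A.~S.~Kuleshov~\cite{BK} showed that for the rigid body this equation has liouvillian solutions only for the Lagrange top or on the zero level of the area integral. In this paper liouvillian functions are replaced by a much wider class of \emph{classical} functions. It contains all generalized hypergeometric functions, the solutions of all rigid Fuchsian equations and of all Fuchsian equations with real exponents, and it is closed under integration, composition, inversion and solution of implicit equations. For the body and for the gyrostat we find all parameter values at which the equation has a classical solution. In particular, a real motion of the Hess top is classical only if the body is the Lagrange top, the area constant is zero, or the center of mass stays at a constant height. The remaining motions, taken on different levels of the first integrals, are algebraically independent over the classical functions, apart from the symmetry that changes the sign of the area constant.
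\end{abstract}

\section{Euler -- Poisson equations}

Consider a heavy body of mass $M$ with a fixed point $O$. The body may carry a symmetric rotor whose relative angular momentum ${\bf R}$ is constant in the body. It is then called a gyrostat; the ordinary rigid body corresponds to ${\bf R}=0$. Let $\mathbb{J}$ be the inertia tensor at $O$, ${\bf r}\ne0$ the position of the center of mass, $\vec\omega$ the angular velocity and $\vec\gamma$ the upward unit vector. In axes attached to the body the motion is governed by the equations
\begin{equation}\label{EP}
\dot{\bf K}={\bf K}\times\vec\omega+Mg\,\vec\gamma\times{\bf r},\qquad
\dot{\vec\gamma}=\vec\gamma\times\vec\omega,\qquad {\bf K}=\mathbb{J}\vec\omega+{\bf R}.
\end{equation}
They preserve the energy $\frac12\,\mathbb{J}\vec\omega\cdot\vec\omega+Mg\,{\bf r}\cdot\vec\gamma$, the area integral ${\bf K}\cdot\vec\gamma$ and the length of $\vec\gamma$.

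\section{The Hess case}

Let $A_1,A_2,A_3$ be the principal moments of inertia and $x_1,x_2,x_3$ the coordinates of ${\bf r}$ in the principal axes. The Hess -- Sretensky conditions are
\begin{equation*}
x_3=0,\qquad R_3=0,\qquad A_2(A_3-A_1)x_2^2=A_1(A_2-A_3)x_1^2.
\end{equation*}
We use the special axes of P.~V.~Kharlamov~\cite{Kharlamov}: the first passes through the center of mass, and the third is the third principal axis. In these axes, with ${\bf L}=\mathbb{J}\vec\omega$, one has (see~\cite{BK,KS1})
\begin{equation*}
\vec\omega=(aL_1+bL_2,\;bL_1+cL_2,\;cL_3),\qquad {\bf R}=(R_1,R_2,0),
\end{equation*}
where $a,b,c$ are constants and $c=1/A_3$. The first of equations~\eqref{EP} reads $\dot L_1=-L_3(bL_1-cR_2)$. Hence the relation
\begin{equation}\label{Hessrel}
L_1=cR_2/b
\end{equation}
is invariant, and we study the motions which satisfy it. For ${\bf R}=0$ it is the Hess relation $L_1=0$. The value $b=0$ (with $R_2=0$ and $L_1$ constant) gives the Lagrange top.

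P.~A.~Nekrasov~\cite{Nekrasov1,Nekrasov2} reduced the case found by Hess~\cite{Hess} to a second order linear equation and integrated it on the zero level of the area integral. L.~N.~Sretensky~\cite{Sretensky} obtained a similar reduction for the gyrostat. A.~V.~Belyaev listed the single-valued and finitely valued solutions in complex time~\cite{Belyaev1} and showed that the Hess case is not integrable by quadratures~\cite{Belyaev2}. I.~A.~Bizyaev, A.~V.~Borisov and I.~S.~Mamaev~\cite{BBM} studied the rotation number on the invariant tori. Using the Kovacic algorithm~\cite{Kovacic}, B.~S.~Bardin and A.~S.~Kuleshov~\cite{BK} proved that the Nekrasov equation has liouvillian solutions exactly when the body is the Lagrange top or the area constant is zero. A.~S.~Kuleshov and A.~D.~Skripkin applied the same algorithm to the gyrostat~\cite{KS1}, also in the presence of gyroscopic forces~\cite{KS2}.

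These results on solvability concern quadratures. They do not exclude a solution in special functions, since the hypergeometric and Bessel equations are themselves rarely solvable by quadratures. Below we decide this question on every level of the first integrals, for the heavy body and the heavy gyrostat. The class of functions is defined in Section~\ref{sec:class}. The main result is Theorem~\ref{main}, and Theorems~\ref{real} and~\ref{indep} are its versions for real motions.

The proof has two parts. In Section~\ref{sec:red} we show that any formula for the solution would give an algebraic correspondence between the Nekrasov equation and one of the equations used in the formula. This part adapts the method of J.~Ax~\cite{Ax}, in the form developed for connections by D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo~\cite{BCFN}. Related Galois arguments are used in~\cite{FJ,DR} to study which $E$- and $G$-functions are hypergeometric. In Sections~\ref{sec:mon}--\ref{sec:gen} we determine all such correspondences. There we split the connection into a unitary part and a remainder, an idea from the theory of M.~S.~Narasimhan and C.~S.~Seshadri~\cite{NS}. We then show that the projective line of the height of the center of mass is the minimal curve on which the equation is defined; for general results on such curves see K.~Corlette and C.~Simpson~\cite{CS}.

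\section{Dimensionless equations. Transformation to a linear system}

Put $\Gamma=Mg|{\bf r}|$. Take $(\Gamma c)^{-1/2}$ as the unit of time and $(\Gamma/c)^{1/2}$ as the unit of angular momentum. On the manifold~\eqref{Hessrel} we have
\begin{equation*}
{\bf K}=(\lambda,y,z),\qquad \vec\omega=(d_1y+\mu,\,y,\,z),\qquad \vec\gamma=(\nu_1,\nu_2,\nu_3),
\end{equation*}
where $d_1=b/c$, $\lambda$ and $\mu$ are real constants. For the Hess top without a rotor, $\lambda=\mu=0$. As in~\cite{BK,KS1}, equations~\eqref{EP} and their integrals become
\begin{equation}\label{dimless}
\begin{gathered}
\dot y=(d_1y+\mu-\lambda)z+\nu_3,\qquad \dot z=-(d_1y+\mu-\lambda)y-\nu_2,\\
\dot\nu_1=z\nu_2-y\nu_3,\quad \dot\nu_2=(d_1y+\mu)\nu_3-z\nu_1,\quad \dot\nu_3=y\nu_1-(d_1y+\mu)\nu_2,
\end{gathered}
\end{equation}
\begin{equation*}
\tfrac12(y^2+z^2)+\nu_1=h,\qquad \lambda\nu_1+y\nu_2+z\nu_3=k_1,\qquad \nu_1^2+\nu_2^2+\nu_3^2=1.
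\end{equation*}

Introduce the notation
\begin{equation*}
s=y^2+z^2,\quad w=\dot s,\quad \zeta=y+iz,\quad \kappa=k_1-\lambda h,\quad m=\mu-\lambda/2.
\end{equation*}
Then $\nu_1=h-s/2$ and $w=2(y\nu_3-z\nu_2)$, so that
\begin{equation}\label{nu}
(y-iz)(\nu_3-i\nu_2)=\frac w2-i\Bigl(\kappa+\frac{\lambda s}{2}\Bigr).
\end{equation}
Multiplying~\eqref{nu} by its conjugate gives the first of the equations
\begin{equation}\label{curve}
w^2=-P(s),\qquad \dot w=-\tfrac12P'(s),\qquad P(s)=s^3+p_2s^2+p_1s+4\kappa^2,
\end{equation}
where $p_2=\lambda^2-4h$ and $p_1=4(h^2-1+\kappa\lambda)$. The second follows by differentiating $w$ along~\eqref{dimless}. Further, $\dot\zeta=-i(d_1y+\mu-\lambda)\zeta+\nu_3-i\nu_2$ and $2y=\zeta+s/\zeta$. With~\eqref{nu} this yields the Riccati equation
\begin{equation}\label{Ric}
\dot\zeta=\alpha\zeta-\frac{id_1}{2}\left(\zeta^2+s\right),\qquad \alpha=\frac{w-2i\kappa}{2s}-im.
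\end{equation}
It is the equation for the ratio $\zeta=\psi_1/\psi_2$ in the linear system
\begin{equation}\label{lin}
\dot\psi=B\psi,\qquad B=\begin{pmatrix}\alpha&-id_1s/2\\ id_1/2&0\end{pmatrix}.
\end{equation}
The Nekrasov equation in the form given in~\cite{BK} is obtained from~\eqref{Ric} by putting $\zeta=\sqrt{s}\,e^{i\varphi}$, taking $\sqrt s$ as the independent variable and linearizing the equation for $\tan(\varphi/2)$.

Until Section~\ref{sec:real}, $d_1$ is real, while $m,p_2,\kappa,p_1$ are arbitrary complex numbers. By a solution of~\eqref{Ric} we mean a solution corresponding to some nonconstant solution $s(t)$ of~\eqref{curve}. We distinguish four \emph{special cases}:
\begin{enumerate}
\item[(i)] $d_1=0$;
\item[(ii)] $\kappa=m=0$;
\item[(iii)] the polynomial $P$ has a multiple root;
\item[(iv)] $m=p_1=p_2=0$.
\end{enumerate}
Two sets of parameters are called \emph{similar} if, for some complex $\epsilon\ne0$,
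\begin{equation}\label{sim}
\tilde d_1=\pm d_1,\quad \tilde m=\epsilon m,\quad \tilde p_2=\epsilon^2p_2,\quad \tilde\kappa=\epsilon^3\kappa,\quad \tilde p_1=\epsilon^4p_1.
\end{equation}
Their solutions are then related by $\tilde s(t)=\epsilon^2s(\epsilon t)$, $\tilde\zeta(t)=\pm\epsilon\zeta(\epsilon t)$.

\section{Description of the class of classical functions}\label{sec:class}

By a \emph{system} we mean a linear equation $dY=AY$, where $A$ is a square matrix of meromorphic $1$-forms on a compact Riemann surface $Z$. Its solutions are regarded as functions of a meromorphic function $x$ on $Z$, in discs where $x$ is a local coordinate and $A$ is holomorphic. Every scalar linear equation with algebraic coefficients defines such a system.

\begin{Def}\label{def1}
For a set $\mathcal S$ of systems, $\mathcal C(\mathcal S)$ is the smallest set of holomorphic functions on discs with the following properties.
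\begin{enumerate}
\item It contains the polynomials and the components of all solutions of the systems in $\mathcal S$.
\item It is closed under restriction to smaller discs, differentiation and taking primitives.
\item Let $f_1,\dots,f_l\in\mathcal C(\mathcal S)$, and let functions $u_0=t,u_1,\dots,u_n$, holomorphic in a disc, satisfy equations
\begin{equation}\label{impl}
Q_j\bigl(u_0,\dots,u_n,f_1(u_{i_1}),\dots,f_l(u_{i_l})\bigr)=0,\qquad j=1,\dots,n,
\end{equation}
where the $Q_j$ are polynomials. If the Jacobian of the left-hand sides with respect to $u_1,\dots,u_n$ does not vanish identically along this solution, then $u_1,\dots,u_n\in\mathcal C(\mathcal S)$.
\end{enumerate}
A function is \emph{expressible through} $\mathcal S$ if its restriction to some disc belongs to $\mathcal C(\mathcal S)$.
\end{Def}

Property 3 covers arithmetic operations, solution of algebraic equations, composition and inversion. Thus even for empty $\mathcal S$ we get the logarithm, the exponential, all liouvillian functions, the elliptic functions and the solutions of nonsingular Jacobi inversion problems.

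\begin{Def}\label{def2}
A system is \emph{classical} if it has at least one of the following properties.
\begin{enumerate}
\item[(a)] It is a Fuchsian system on the Riemann sphere whose monodromy representation is irreducible and rigid, that is, determined up to isomorphism by the conjugacy classes of the local monodromies.
\item[(b)] Its monodromy group is solvable.
\item[(c)] All eigenvalues of its local monodromy matrices have modulus one.
\end{enumerate}
A function is \emph{classical} if it is expressible through the set of all classical systems.
\end{Def}

Type (a) includes the irreducible equations for the Gauss function and for ${}_nF_{n-1}$, with arbitrary complex parameters~\cite{BH,Katz}. The reducible ones are solved by variation of constants in terms of their irreducible factors, which are of type (a) or (b). Type (b) includes every equation on the sphere with at most two singular points, regular or not. This covers the Bessel, Whittaker, Airy, Weber and Mathieu functions and all ${}_pF_q$ with $p\le q$. Type (c) includes every Fuchsian equation with real exponents, such as the Picard -- Fuchs equations and the Lam\'e equations of real degree with any accessory parameter. The modular function $j$ is classical as well, being the inverse of a ratio of hypergeometric functions.

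\section{Reduction to an algebraic correspondence}\label{sec:red}

Local systems on a compact Riemann surface are always defined outside a finite set, which may be enlarged when convenient. We identify $\PGL=\mathrm{PGL}(2,\CC)$ with the automorphism group of the Lie algebra $\slt$. A $\PGL$-local system is therefore also a local system of rank three. For Picard -- Vessiot theory we refer to~\cite{PS}.

Let $S$ be a system on $Z$ with fundamental matrix $Y$ and Picard -- Vessiot field $F_S=\CC(Z)(Y)$. Let $G$ be its Galois group, acting by $Y\mapsto Yg$, and let $\mathfrak g$ be the Lie algebra of $G$. Suppose that $\phi:\mathfrak g\to\slt$ is a surjective homomorphism. The stabilizer $G'\subset G$ of $\ker\phi$ contains the identity component, so it has finite index. The formula $\rho(g)\circ\phi=\phi\circ\Ad g$ defines a homomorphism $\rho:G'\to\PGL$. The fixed field of $G'$ is the function field of a finite covering $Z'$ of $Z$. The monodromy of $S$ along loops on $Z'$ lies in $G'$, and its composition with $\rho$ is a $\PGL$-local system $\mathcal M$. We call $(Z',\mathcal M)$ a \emph{factor} of $S$.

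\begin{thm}\label{red}
Let $dU=A_0U$ be a system on a compact Riemann surface $E$, whose fundamental matrix $U$ takes values in $\PGL$ and whose local system $\mathcal L$ has Zariski dense monodromy in $\PGL$. Suppose that, after composition with a nonconstant holomorphic map from a disc to $E$, the entries of $U$ and a set of generators of $\CC(E)$ belong to $\mathcal C(\mathcal S)$. Then there exist a factor $(Z',\mathcal M)$ of a system in $\mathcal S$, a compact Riemann surface $X$ and nonconstant maps $\pi:X\to E$, $\pi':X\to Z'$ such that $\pi^*\mathcal L\cong\pi'^*\mathcal M$.
\end{thm}

The proof consists of four steps.

\medskip\noindent\textbf{Step 1. Admissible fields.}
Let $F$ be a finitely generated field of meromorphic functions in a disc, containing $\CC(t)$ and closed under $D=d/dt$. Let $\Omega$ be the space of K\"ahler differentials of $F$ over $\CC$, and let $\delta$ be the exterior differential. The forms vanishing on $D$ make up a subspace $N\subset\Omega$ of codimension one, spanned by the forms $\delta g-\dot g\,\delta t$, $g\in F$.

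Suppose that $F$ contains a copy of $F_S$, obtained by composition with a nonconstant map from the disc to $Z$. The matrix
\begin{equation*}
\Theta_S=Y^{-1}(\delta Y-AY)
\end{equation*}
has entries in $N$. Since $A$ comes from a curve, $\delta A=A\wedge A=0$, and so $\delta\Theta_S=-\Theta_S\wedge\Theta_S$. Each $\xi\in\mathfrak g$ defines a derivation $\partial_\xi$ of $F_S$ over $\CC(Z)$ with $\partial_\xi Y=Y\xi$. If $\xi_k$ is a basis of $\mathfrak g$, then $d/dx$ and the $\partial_{\xi_k}$ form a basis of the derivations of $F_S$, and $\Theta_S(\partial_\xi)=\xi$. Therefore
\begin{equation}\label{Theta}
\Theta_S=\sum_k\xi_k\theta_k\quad\mbox{with linearly independent forms }\theta_k .
\end{equation}

Call $F$ \emph{admissible} if there is a chain of subspaces $N_0\subset N_1\subset\dots\subset N_r=N$ such that $N_0$ is spanned by the entries of finitely many matrices $\Theta_1,\dots,\Theta_n$ attached to systems of $\mathcal S$, and
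\begin{equation}\label{chain}
N_j=N_{j-1}+F\vartheta_j,\qquad \delta\vartheta_j\in N_{j-1}\wedge\Omega,\qquad j=1,\dots,r.
\end{equation}
We claim that each function of $\mathcal C(\mathcal S)$ lies in an admissible field, and check the three properties of Definition~\ref{def1}.

The fields $\CC(t)$ and $F_S$, $S\in\mathcal S$, are admissible with $r=0$. Restriction and differentiation do not change the field. To adjoin a primitive $u$ of $g\in F$, extend the chain by $\vartheta=\delta u-g\,\delta t$; indeed, $\delta\vartheta=\delta t\wedge(\delta g-\dot g\,\delta t)$.

In the situation of~\eqref{impl}, let $f_k$ lie in an admissible field $F_k$. If $u_{i_k}$ is constant, then so is $f_k(u_{i_k})$, and we ignore it. Let $F$ be generated by $u_0,\dots,u_n$ and the fields $\{g\circ u_{i_k}:g\in F_k\}$. Differentiating~\eqref{impl} and inverting the Jacobian matrix shows that $\dot u_j\in F$, so $F$ is closed under $D$. Let $N'\subset N$ be spanned by the images of the spaces $N$ of the fields $F_k$. Modulo $N'$ we have $\delta(g\circ u_{i_k})\equiv g'(u_{i_k})\,\delta u_{i_k}$ for $g\in F_k$. Applying $\delta$ to~\eqref{impl} then gives $\delta u_j\equiv\dot u_j\,\delta t$. Hence $\delta t$ spans $\Omega/N'$, and $N'=N$. We obtain a chain for $F$ by collecting all the matrices $\Theta$ of the fields $F_k$ and then listing their forms $\vartheta$ in turn. This proves the claim.

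The same argument, with no equations, shows that a compositum of admissible fields is admissible. So we may fix an admissible field $F$ that contains $\CC(E)(U)$, and assume that $\vartheta_j\notin N_{j-1}$. Let $\Theta_0$ be the matrix attached to $dU=A_0U$. The Galois group of this system is $\PGL$, with Lie algebra $\mathfrak g_0=\ad\slt\cong\slt$.

\medskip\noindent\textbf{Step 2. Removal of the quadratures.}
The Lie derivative along $D$ acts on $N$ by $\mathcal D\vartheta=i_D\delta\vartheta$, and $\mathcal D(g\vartheta)=\dot g\vartheta+g\mathcal D\vartheta$. The formulas above give
\begin{equation*}
\mathcal D\Theta_i=0,\qquad \mathcal D\vartheta_j\in N_{j-1},\qquad \delta N_j\subset N_j\wedge\Omega,\qquad \mathcal DN_j\subset N_j .
\end{equation*}
Let $N'$ be zero or one of the $N_j$. Elements of $N/N'$ that are annihilated by $\mathcal D$ and independent over $\CC$ are independent over $F$. To see this, apply $\mathcal D$ to a shortest relation having one coefficient equal to $1$.

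Let $\Xi$ be a direct sum of some of the matrices $\Theta_i$. Denote by $\mathfrak h(\Xi,N')$ the common kernel of the constant linear functionals $\ell$ with $\ell(\Xi)\in N'$. If $\xi_k$ is a basis of this space, then $\Xi\equiv\sum\xi_k\theta_k$ modulo $N'$, and by the last remark the $\theta_k$ are $F$-independent modulo $N'$. For any $\ell$ we have
\begin{equation*}
\delta\,\ell(\Xi)\equiv-\sum_{k<k'}\ell\bigl([\xi_k,\xi_{k'}]\bigr)\,\theta_k\wedge\theta_{k'}\pmod{N'\wedge\Omega}.
\end{equation*}
Consequently,
\begin{equation}\label{star}
\delta\,\ell(\Xi)\in N'\wedge\Omega\quad\Longrightarrow\quad \ell\ \mbox{ vanishes on }\ [\mathfrak h(\Xi,N'),\mathfrak h(\Xi,N')].
\end{equation}

Put $\mathfrak h_j=\mathfrak h(\Theta_0,N_j)\subset\mathfrak g_0$; thus $\mathfrak h_r=0$. Let $j\ge1$, and let $\ell$ vanish on $\mathfrak h_j$. Then $\ell(\Theta_0)\equiv g\vartheta_j$ modulo $N_{j-1}$ for some $g\in F$. Applying $\mathcal D$ gives $\dot g=0$, and then~\eqref{chain} gives $\delta\,\ell(\Theta_0)\in N_{j-1}\wedge\Omega$. By~\eqref{star} we conclude that $[\mathfrak h_{j-1},\mathfrak h_{j-1}]\subset\mathfrak h_j$. Since $[\mathfrak g_0,\mathfrak g_0]=\mathfrak g_0$ and $\mathfrak h_r=0$, it follows that $\mathfrak h_0\ne\mathfrak g_0$.

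Hence $\ell_0(\Theta_0)\in N_0$ for some nonzero functional $\ell_0$ on $\mathfrak g_0$. This form is annihilated by $\mathcal D$, so it is a combination of the entries of $\Theta_1,\dots,\Theta_n$ with \emph{constant} coefficients.

\medskip\noindent\textbf{Step 3. Selection of one system.}
Let $\mathfrak a=\mathfrak h(\Theta_0\oplus\dots\oplus\Theta_n,0)\subset\mathfrak g_0\oplus\dots\oplus\mathfrak g_n$. By~\eqref{star} it is a Lie subalgebra, and by~\eqref{Theta} it projects onto each $\mathfrak g_i$. Therefore $\mathfrak a\cap\mathfrak g_0$ is an ideal of $\mathfrak g_0$. By Step 2 this ideal lies in $\ker\ell_0$, so it is zero. In particular $n\ge1$.

Let $\mathfrak k_i$ be the kernel of the projection $\mathfrak a\to\mathfrak g_i$. Then $\mathfrak k_1\cap\dots\cap\mathfrak k_n=0$, so the iterated bracket $[\mathfrak k_1,[\mathfrak k_2,\dots,\mathfrak k_n]]$ is zero. The image of each $\mathfrak k_i$ in $\mathfrak g_0$ is an ideal, and these images cannot all equal $\mathfrak g_0$. Hence one of them, with $i\ge1$, is zero. For this $i$ there is a surjective homomorphism $\phi:\mathfrak g_i\to\slt$ such that $\Theta_0=\ad\phi(\Theta_i)$.

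\medskip\noindent\textbf{Step 4. Construction of the correspondence.}
Let $S$ be the $i$-th system and $(Z',\mathcal M)$ its factor defined by $\phi$. By the correspondence between representations of $G'$ and systems on $Z'$, there is an invertible $3\times3$ matrix $Y'$ over $F_S$ with $g(Y')=Y'\rho(g)$ for $g\in G'$. It satisfies a system $dY'=A'Y'$ on $Z'$ whose local system is $\mathcal M$. Evaluation on $d/dx$ and on the $\partial_\xi$ shows that
\begin{equation*}
Y'^{-1}(\delta Y'-A'Y')=d\rho(\Theta_i)=\ad\phi(\Theta_i)=\Theta_0 .
\end{equation*}
For $T=UY'^{-1}$ this gives $\delta T=A_0T-TA'$.

Let $x_0\in\CC(E)$ and $x\in\CC(Z')$ be nonconstant. The entries of $\delta T$ lie in the span of $\delta x_0$ and $\delta x$, so the entries of $T$ are algebraic over $\CC(x_0,x)$. If $x_0$ and $x$ were algebraically independent, we would have $\partial T/\partial x_0=(A_0/dx_0)T$. Fixing a generic value of $x$ would then give an algebraic fundamental matrix of $dU=A_0U$, although the monodromy of this system is infinite.

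So $\CC(E)$, $\CC(Z')$ and the entries of $T$ generate the function field of a compact Riemann surface $X$. On $X$ the matrix $T$ is single-valued, so $U=TY'$ and $Y'$ have the same monodromy. Theorem~\ref{red} is proved.

\section{The monodromy group of the system~\eqref{lin}}\label{sec:mon}

In this section and the next we assume that none of the conditions (i)--(iii) holds. Let $E$ be the elliptic curve $w^2=-P(s)$, with the holomorphic form $dt=ds/w$. If $Y$ is a fundamental matrix of~\eqref{lin}, then $U=\Ad Y$ is a fundamental matrix of the system $\dot\sigma=[B,\sigma]$ for traceless matrices $\sigma$. Denote its $\PGL$-local system on $E$ by $\mathcal L$.

Let $o$ be the point at infinity of $E$, and let $o_1$, $o_2$ be the points $(s,w)=(0,-2i\kappa)$, $(0,2i\kappa)$. The divisor of $s$ is $o_1+o_2-2o$. The form
\begin{equation*}
\alpha\,dt=\frac{w-2i\kappa}{2w}\,\frac{ds}{s}-im\,dt
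\end{equation*}
has just two poles, $o_1$ and $o$. They are simple, with residues $1$ and $-1$; this remains true for $\kappa=0$. The two basic periods of $dt$ are independent over $\mathbb R$, so there is a constant $c_0$ for which all periods of $(\alpha-c_0)dt$ are purely imaginary. The multivalued function
\begin{equation*}
f=\exp\int(\alpha-c_0)\,dt
\end{equation*}
has a simple zero at $o_1$ and a simple pole at $o$, and its multipliers have modulus one.

The substitution $\psi=\mathrm{diag}(f,1)\chi$ turns~\eqref{lin} into $d\chi=(\Phi+\frac12c_0\,dt)\chi$, and the system for $\sigma$ into
\begin{equation}\label{Phi}
d\sigma=[\Phi,\sigma],\qquad \Phi=\frac12\begin{pmatrix}c_0&-id_1s/f\\ id_1f&-c_0\end{pmatrix}dt .
\end{equation}
This matrix has the form of I.~M.~Krichever's Lax matrix~\cite{Krichever} for two particles. We shall need the identities
\begin{equation}\label{inv}
4\Phi_{12}\Phi_{21}=d_1^2s\,dt^2,\qquad 2\Phi_{11}+\frac12\,d\ln\frac{\Phi_{21}}{\Phi_{12}}=-i\Bigl(\frac\kappa s+m\Bigr)dt .
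\end{equation}

The only pole of $\Phi$ is $o$, and it is simple. Since $s\sim-4/t^2$ there, the residue has the eigenvalues $\pm id_1$. So the monodromy of~\eqref{lin} is trivial at $o_1$, and at $o$ it has the eigenvalues $e^{\pm2\pi d_1}\ne1$.

Let $X\to E$ be a nonconstant map of compact Riemann surfaces. Near any point of $X$ the system~\eqref{Phi} has a fundamental matrix $W(\tau)\tau^{\Lambda}$. Here $\tau$ is a local coordinate, $W$ is holomorphic and invertible, and $\Lambda$ is diagonalizable with purely imaginary eigenvalues ($\Lambda=0$ unless the point lies over $o$). Hence \emph{the fundamental matrices of~\eqref{Phi} and their inverses are bounded in sectors}. This is where we use that $d_1$ is real. We combine it with the maximum principle in the following form: a multivalued holomorphic function on $X$ minus a finite set, whose modulus is single-valued and bounded, is constant.

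Suppose now that the monodromy group of $\mathcal L$ is not Zariski dense in $\PGL$. Being infinite, it either fixes a point of the projective line or preserves a pair of points.

In the first case~\eqref{lin} has a solution which is multiplied by a constant along every loop. The loop around $o$ is a commutator in $\pi_1(E\setminus\{o\})$, so its multiplier is $1$. This contradicts $e^{\pm2\pi d_1}\ne1$.

In the second case the system $\dot\sigma=[B,\sigma]$ has a nonzero single-valued solution on a covering of degree at most two. The entries of the corresponding solution $\sigma$ of~\eqref{Phi} have single-valued bounded moduli, so $\sigma$ is constant. Then $[\Phi,\sigma]=0$, so $\Phi$ is proportional to $\sigma$. Thus $f^2/s$ and $c_0/f$ are constant, which forces $c_0=0$. Now~\eqref{inv} gives $\kappa=m=0$, contrary to our assumption. So the monodromy group is dense.

Finally, direct substitution shows that the equation $d\zeta=\bigl(\alpha\zeta-\frac{id_1}2(\zeta^2+s)\bigr)ds/w$ is invariant under the involution
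\begin{equation*}
(s,w,\zeta)\mapsto(s,-w,s/\zeta).
\end{equation*}
Therefore $\mathcal L$ is the pull-back of a $\PGL$-local system $\mathcal L_0$ on the $s$-sphere (compare F.~Loray~\cite{Loray}). Its local monodromy at a root $e$ of $P$ is the action of the involution on the fibre over $(e,0)$. If $e\ne0$, this action is $\zeta\mapsto e/\zeta$. If $e=0$, the fibre coordinate in which the equation is regular is $\eta=\zeta/w$, and the action is $\eta\mapsto1/(p_1\eta)$. We have proved the following theorem.

\begin{thm}\label{mon}
If none of {\rm(i)--(iii)} holds, then the monodromy group of $\mathcal L$ is Zariski dense in $\PGL$. Moreover, $\mathcal L$ is the pull-back of a local system $\mathcal L_0$ on the $s$-sphere whose local monodromy has order two at the three roots of $P$ and infinite order at $s=\infty$.
\end{thm}

Density is preserved under pull-back by nonconstant maps, because $\PGL$ is connected.

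\section{Comparison of two levels of the first integrals}

Take a second set of parameters satisfying none of (i)--(iii), and mark the corresponding objects with a tilde. Suppose that $\pi:X\to E$ and $\tilde\pi:X\to\tilde E$ are nonconstant maps with $\pi^*\mathcal L\cong\tilde\pi^*\tilde{\mathcal L}$. We show that the two sets are similar. All functions and forms are pulled back to the universal covering of $X$. Put
\begin{equation*}
J_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad J_-=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\end{equation*}

Choose $U$ and $\tilde U$ with the same monodromy on $X$, so that $\tilde UU^{-1}$ is single-valued. Let $T$ be the analogous ratio for the two systems~\eqref{Phi}. In the basis $J_0,J_\pm$ its entries are single-valued functions multiplied by monomials in $f$ and $\tilde f$. Their moduli are therefore single-valued, and they are bounded by Section~\ref{sec:mon}. So $T$ is a \emph{constant} automorphism of $\slt$. The equation $dT=(\ad\tilde\Phi)T-T\ad\Phi$ then gives
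\begin{equation}\label{TPhi}
\tilde\Phi=T(\Phi).
\end{equation}

We claim that $T(J_0)=\pm J_0$. Write $T^{-1}(J_0)=\sigma_0J_0+uJ_++vJ_-$. Since $T$ preserves the trace form, we have $\sigma_0^2+uv=1$, and~\eqref{TPhi} gives
\begin{equation}\label{c0}
\tilde c_0\,d\tilde t=\tr(J_0\tilde\Phi)=\Bigl(\sigma_0c_0+\frac{id_1}{2}\Bigl(uf-\frac{vs}{f}\Bigr)\Bigr)dt .
\end{equation}
Suppose that $(u,v)\ne(0,0)$. The left-hand side of~\eqref{c0} is holomorphic, whereas $f\,dt$ and $s\,dt/f$ have simple poles at all points over $o$. Hence $uv\ne0$, and $f^2/s$ takes the value $v/u$ at every such point. Every branch of $f^2/s$ occurs at one of these points, because paths on $E$ can be lifted. So all multipliers of $f^2/s$ equal $1$, and it is a meromorphic function on $E$ with divisor $o_1-o_2$. On an elliptic curve this forces $o_1=o_2$. Thus $\kappa=0$ and $f^2/s\equiv v/u$. By~\eqref{inv}, $c_0=-im$, and this is not zero because (ii) fails.

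We see that $uf-vs/f\equiv0$ whether or not $(u,v)$ is zero. So~\eqref{c0} always reads $\tilde c_0\,d\tilde t=\sigma_0c_0\,dt$. The coefficient of $J_0$ in $T(J_0)$ is also $\sigma_0$, so by symmetry $c_0\,dt=\sigma_0\tilde c_0\,d\tilde t$. If $(u,v)\ne(0,0)$, then $c_0\ne0$, hence $\sigma_0^2=1$ and $uv=0$. This contradicts $uv\ne0$, and the claim follows.

Thus $T$ is conjugation by a constant diagonal or antidiagonal matrix. The first expression in~\eqref{inv} is unchanged by such a conjugation, and the second can only change sign. Therefore
\begin{equation}\label{two}
\tilde d_1^{\,2}\,\tilde s\,d\tilde t^{\,2}=d_1^2s\,dt^2,\qquad \Bigl(\frac{\tilde\kappa}{\tilde s}+\tilde m\Bigr)d\tilde t=\pm\Bigl(\frac\kappa s+m\Bigr)dt .
\end{equation}

Next we show that $\tilde s/s$ is constant. If $\kappa=0$, the second form is holomorphic, so $\tilde\kappa=0$ and $m\tilde m\ne0$. Then $d\tilde t/dt$ is constant, and by the first equality so is $\tilde s/s$.

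If $\kappa\ne0$, the poles of the second form on $X$ are exactly the zeros of $s$, and the residue at a zero of order $n$ is $\pm in/2$. Hence $\tilde\kappa\ne0$, and $s$, $\tilde s$ have the same divisor of zeros. The poles of the first form are exactly the poles of $s$, and at a pole of order $n$ its leading term is $-d_1^2n^2\,d\tau^2/\tau^2$. So the polar divisors of $s$ and $\tilde s$ are proportional. They have the same degree, so they coincide, and again $\tilde s/s$ is constant.

Write $\tilde s=\epsilon^2s$. As $dt^2=-ds^2/P(s)$, the first equality~\eqref{two} becomes
\begin{equation*}
d_1^2\,\tilde P(\epsilon^2s)=\epsilon^6\tilde d_1^{\,2}P(s).
\end{equation*}
Both polynomials are monic, so $\tilde d_1=\pm d_1$, $\tilde P(\epsilon^2s)=\epsilon^6P(s)$ and $d\tilde t=\pm dt/\epsilon$. For a suitable sign of $\epsilon$, the second equality~\eqref{two} gives $\tilde\kappa=\epsilon^3\kappa$ and $\tilde m=\epsilon m$. This proves the next theorem.

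\begin{thm}\label{comp}
Let two sets of parameters satisfy none of {\rm(i)--(iii)}, and let $\pi^*\mathcal L\cong\tilde\pi^*\tilde{\mathcal L}$ for nonconstant maps $\pi:X\to E$, $\tilde\pi:X\to\tilde E$. Then~\eqref{sim} holds with a number $\epsilon$ such that $\tilde s\circ\tilde\pi=\epsilon^2\,s\circ\pi$.
\end{thm}

\section{Nonexistence of classical solutions. General case}\label{sec:gen}

Assume that none of (i)--(iv) holds, and that one solution $\zeta$ of~\eqref{Ric} is expressible through a set $\mathcal S$ of systems. The function $s(t)$ is the inverse of a primitive of an algebraic function. The formulas $\psi_2=\exp\bigl(\frac{id_1}2\int\zeta\,dt\bigr)$ and $\psi_1=\zeta\psi_2$ give a solution of~\eqref{lin}, and a second solution is found by quadratures. So in some disc $s$, $w$ and the entries of $U$ belong to $\mathcal C(\mathcal S)$. By Theorems~\ref{red} and~\ref{mon}, there are a system $S\in\mathcal S$, a factor $(Z',\mathcal M)$ of $S$, and maps $\pi:X\to E$, $\pi':X\to Z'$ with $\pi^*\mathcal L\cong\pi'^*\mathcal M$. Enlarging $X$, we may assume that $\pi'$ is a Galois covering.

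For a deck transformation $g$ of $\pi'$ we have $(\pi\circ g)^*\mathcal L\cong\pi^*\mathcal L$. By Theorem~\ref{comp}, $s\circ\pi\circ g=\epsilon^2\,s\circ\pi$, where
\begin{equation*}
m=\epsilon m,\qquad p_2=\epsilon^2p_2,\qquad \kappa=\epsilon^3\kappa,\qquad p_1=\epsilon^4p_1.
\end{equation*}
If $\epsilon^2\ne1$, then $m=p_2=0$. Since (ii) fails, $\kappa\ne0$, so $\epsilon^3=1$ and $p_1=0$. This is the excluded case (iv). Hence $\epsilon^2=1$ for all $g$, and $s$ \emph{is a meromorphic function on} $Z'$.

The local systems $\mathcal M$ and $s^*\mathcal L_0$ on $Z'$ become isomorphic on $X$. So their monodromy representations $\rho_1,\rho_2$ can be chosen to agree on a normal subgroup whose image is Zariski dense. For every loop $\beta$ the element $\rho_2(\beta)^{-1}\rho_1(\beta)$ commutes with this image, and is therefore trivial. Thus
\begin{equation}\label{pull}
\mathcal M\cong s^*\mathcal L_0 .
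\end{equation}
We now show that $S$ is of none of the types (a)--(c).

\medskip\noindent\textbf{Type (b).} The monodromy group of $\mathcal M$ would be solvable, whereas it is dense in $\PGL$.

\medskip\noindent\textbf{Type (c).} The eigenvalues of $\rho(g)$ are ratios of eigenvalues of $g$. So all local monodromies of $\pi'^*\mathcal M$ would have eigenvalues of modulus one. But at a point over $o$ with ramification index $n$, the local monodromy of $\pi^*\mathcal L$ has the eigenvalues $e^{\pm4\pi nd_1}$.

\medskip\noindent\textbf{Type (a).} Let $\mathcal V$ be the local system of $S$, and let $j_*$ denote direct image from the punctured surface to the compact one. By a theorem of N.~M.~Katz~\cite[Theorem~1.1.2]{Katz}, an irreducible local system on the sphere is rigid if and only if $j_*\mathrm{End}\,\mathcal V$ has Euler characteristic $2$. Equivalently, $H^1(\mathbb P^1,j_*\mathrm{End}\,\mathcal V)=0$.

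The system $S$ is Fuchsian, so its monodromy is dense in $G$. The group $G$ acts irreducibly, so it is reductive. Hence $\mathfrak g=\ker\phi\oplus\mathfrak s$ with a simple ideal $\mathfrak s$, whose stabilizer is $G'$. The sum of the conjugates of $\mathfrak s$ is the representation of $G$ induced from $\rho$, and it is a direct summand of $\mathrm{End}\,\mathcal V$. The corresponding local system is the direct image of $\mathcal M$ from $Z'$. Therefore $H^1(Z',j_*\mathcal M)=0$. The groups $H^0$ and $H^2$ also vanish, because the monodromy of $\mathcal M$ is dense.

Every nontrivial element of $\PGL$ fixes exactly one line in $\slt$ pointwise. So the Euler -- Poincar\'e formula gives
\begin{equation*}
0=3(2-2g')-2n',
\end{equation*}
where $g'$ is the genus of $Z'$ and $n'$ is the number of points at which $\mathcal M$ has nontrivial monodromy. By~\eqref{pull} these points include the poles of $s$, so $n'>0$. Hence $g'=0$ and $n'=3$.

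On the other hand, let $n$ be the degree of $s$ on the sphere $Z'$, and $n_\infty$ the number of its distinct poles. Let $n_1,n_2,n_3$ be the numbers of points of odd multiplicity over the three roots of $P$. By~\eqref{pull} and Theorem~\ref{mon}, $n'\ge n_\infty+n_1+n_2+n_3$. The $k$-th root has at most $(n+n_k)/2$ preimages, so the Riemann -- Hurwitz formula gives
\begin{equation*}
2n-2\ge n-n_\infty+\sum_{k=1}^3\frac{n-n_k}{2}.
\end{equation*}
That is, $2n_\infty+n_1+n_2+n_3\ge n+4$. Since $n\ge n_\infty$, we get $n'\ge4$, a contradiction.

\medskip
Finally, suppose that $S$ is the system~\eqref{lin} for other parameters satisfying none of (i)--(iii). By Theorem~\ref{mon} its Lie algebra is $\slt$ or $\mathfrak{gl}_2$, so its only factor is $(\tilde E,\tilde{\mathcal L})$. By Theorem~\ref{comp} the two sets of parameters are then similar. We summarize.

\begin{thm}\label{gen}
Suppose that none of {\rm(i)--(iv)} holds. If a solution of~\eqref{Ric} is expressible through a set $\mathcal S$ of systems, then some system in $\mathcal S$ has a factor which is the pull-back of $\mathcal L_0$ by a meromorphic function. In particular, no solution of~\eqref{Ric} is classical. This remains true if the classical systems are supplemented by all systems~\eqref{lin} whose parameters satisfy none of {\rm(i)--(iii)} and are not similar to the given ones.
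\end{thm}

\section{The special cases}

In case (i) equation~\eqref{Ric} is linear. In case (ii) the substitution $\zeta=\sqrt s\,\eta$ gives $\dot\eta=-\frac{id_1}{2}\sqrt s\,(\eta^2+1)$, and the variables separate. For the rigid body these are the two cases of~\cite{BK}.

In case (iii) write $P=(s-e_1)(s-e)^2$ and put $v=w/(s-e)$. Since $4\kappa^2=-e_1e^2$, we can choose constants $v_0,v_1$ with $v_0^2=e_1-e$, $v_1^2=e_1$ and $ev_1=2i\kappa$. Put $\beta=v_1/2+im$. Then
\begin{equation*}
s=v_1^2-v^2,\qquad 2\dot v=v^2-v_0^2,\qquad \alpha=\frac{\dot v}{v-v_1}-\beta .
\end{equation*}
Equation~\eqref{Ric} is now solved by $\zeta=(v-v_1)(\Psi_++\Psi_-)/(\Psi_+-\Psi_-)$, where
\begin{equation*}
2\dot\Psi_+=id_1v\Psi_+-(\beta+id_1v_1)\Psi_-,\qquad 2\dot\Psi_-=-(\beta-id_1v_1)\Psi_+-id_1v\Psi_- .
\end{equation*}
If $\beta+id_1v_1=0$, this system is triangular and is solved by quadratures. Otherwise the first equation determines $\Psi_-$, and
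\begin{equation*}
4\ddot\Psi_+=\Bigl(id_1(id_1+1)(v^2-v_0^2)+\beta^2+d_1^2e\Bigr)\Psi_+ .
\end{equation*}
For $v_0\ne0$ the variable $x=v/v_0$ brings this to the associated Legendre equation of degree $id_1$:
\begin{equation*}
\frac{d}{dx}\Bigl((1-x^2)\frac{d\Psi_+}{dx}\Bigr)+\Bigl(id_1(id_1+1)-\frac{\beta^2+d_1^2e}{v_0^2\,(1-x^2)}\Bigr)\Psi_+=0 .
\end{equation*}
For $v_0=0$ we have $v=-2/(t-t_0)$, and the equation is solved in Bessel or elementary functions.

In case (iv) we may assume $d_1\kappa\ne0$. The function $u=\psi_2$ satisfies $\ddot u=\alpha\dot u+d_1^2su/4$. Here $\dot w=-3s^2/2$ and $s^3=-w^2-4\kappa^2$, so
\begin{equation*}
9(w^2+4\kappa^2)\frac{d^2u}{dw^2}+(9w+6i\kappa)\frac{du}{dw}+d_1^2u=0 .
\end{equation*}
In the variable $x=(w+2i\kappa)/(4i\kappa)$ this is the Gauss equation, with the solution
\begin{equation*}
u={}_2F_1\Bigl(\frac{id_1}{3},-\frac{id_1}{3};\,\frac13;\,x\Bigr).
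\end{equation*}

Together with Theorem~\ref{gen}, these formulas prove the main result.

\begin{thm}\label{main}
Let $d_1$ be real and let $m,p_2,\kappa,p_1$ be complex. Equation~\eqref{Ric} has a classical solution if and only if one of the following holds:
\begin{equation*}
d_1=0;\qquad \kappa=m=0;\qquad P\mbox{ has a multiple root};\qquad m=p_1=p_2=0 .
\end{equation*}
In each of these cases all solutions are classical. They are given by quadratures in the first two cases; by quadratures, Legendre or Bessel functions in the third; and by Gauss hypergeometric functions in the fourth.
\end{thm}

For the body without a rotor we have $m=0$, $\kappa=k_1$ and $p_2^2-4p_1=16$, so case (iv) does not occur. Hence the Nekrasov equation has a nonzero classical solution if and only if
\begin{equation*}
d_1k_1\left(27k_1^4+8h(h^2-9)k_1^2-16(h^2-1)^2\right)=0 .
\end{equation*}
The expression in parentheses is proportional to the discriminant of $P$. Where it does not vanish, Theorem~\ref{main} contains the theorem of~\cite{BK}. Where it vanishes and $d_1k_1\ne0$, the solutions are not liouvillian according to~\cite{BK}, but they are expressed in Legendre functions.

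\section{Real motions of the body and the gyrostat}\label{sec:real}

Consider a real solution of~\eqref{dimless}. We call it classical if all its components are classical.

If $s$ is constant, then $P(s)=P'(s)=0$ by~\eqref{curve}, so we are in case (iii). The motion is then elementary. Indeed, either $s\ne0$ and~\eqref{Ric} has constant coefficients, or $y=z=\nu_2=\nu_3=0$.

If $s$ is not constant, then $s$, $w$ and $\nu_1$ are classical. By~\eqref{nu} and the first integrals, each of $y,z,\nu_2,\nu_3$ is algebraic over $\CC(s,w,\zeta)$. Conversely, $\zeta$ is algebraic over the field generated by $s$, $w$ and any one of these four functions. So Theorem~\ref{main} applies to each of them.

Case (iv) with real $\kappa\ne0$ contains no real motions, because there $P(s)>0$ for $s\ge0$, while $P(s)=-w^2\le0$ along a motion. For the body without a rotor and $k_1\ne0$ we have $P(0)>0$, so $P$ has a negative root of odd multiplicity. If $P$ has a multiple root, then $P(s)\ge0$ for $s\ge0$, and $s$ is constant along every real motion. We obtain the following theorem.

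\begin{thm}\label{real}
A real motion of the Hess -- Sretensky gyrostat is classical if and only if $d_1=0$, or $k_1=\lambda h$ and $\lambda=2\mu$, or $P$ has a multiple root. A real motion of the Hess top is classical if and only if $d_1=0$, or $k_1=0$, or $\nu_1$ is constant. For every other real motion, none of the functions $y,z,\nu_2,\nu_3$ is classical.
\end{thm}

Now take nonclassical real motions $\zeta_1(t),\dots,\zeta_n(t)$ with pairwise nonsimilar parameters. Suppose that in some disc they satisfy a nontrivial polynomial relation with classical coefficients. Then one of them is algebraic over a field generated by classical functions and the other $\zeta_j$. It is thus expressible through the classical systems and the systems~\eqref{lin} of the other motions, contrary to Theorem~\ref{gen}.

For the body without a rotor, the identity $p_2^2-4p_1=16$ forces $\epsilon^4=1$ in~\eqref{sim}. Since $\epsilon^3=\tilde k_1/k_1$ is real, $\epsilon=\pm1$. So similarity means that $|d_1|$, $h$ and $|k_1|$ are the same. This gives our last theorem.

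\begin{thm}\label{indep}
For nonclassical real motions with pairwise nonsimilar parameters, the functions $\zeta_1,\dots,\zeta_n$ are algebraically independent over the classical functions. For the Hess top this applies to any motions with $d_1k_1\ne0$, nonconstant $\nu_1$ and pairwise distinct triples $(|d_1|,h,|k_1|)$.
\end{thm}

\section{Conclusions}

We have found all values of the parameters for which the linear equation of the Hess case, for a heavy body or a heavy gyrostat, can be solved in classical functions. Besides the two families solvable by quadratures, they are the levels on which $P$ has a multiple root, and one family of gyrostat levels which contains no real motions.

For the real motions of the Hess top with nonconstant height of the center of mass, the two conditions of Bardin and Kuleshov remain necessary and sufficient when liouvillian functions are replaced by classical ones. Every other such motion is a new transcendental function. It cannot be obtained by integration, composition, inversion and implicit equations from the classical functions, even with the help of the Hess motions on all nonsimilar levels.

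\end{document}
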